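\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\Sp}{\mathsf{Alg}(L)^{op}}
\newcommand{\Spf}{\mathsf{Alg}(L)_{fp}^{op}}
\newcommand{\Free}{\mathcal{F}_{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ov}{\overline}

\title{Liftings and Effective Descent in Modal and Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular category is \emph{almost Barr-exact} if all its regular epimorphisms are effective descent morphisms. Ghilardi and Zawadowski asked whether the dual of the category of finitely presented Heyting algebras is of this kind. Almeida and De Berardinis identified the logical content of the question, the \emph{local coequivalence separation property} (LCoSP), and established it for $\lo{S5}$. We answer the question affirmatively, and we also remove the finiteness assumption: every embedding of Heyting algebras is an effective codescent morphism. We then determine all consistent superintuitionistic logics for which either statement holds. They are six of Maksimova's seven logics with interpolation, the exception being the logic of the two-pronged fork. On the modal side, we prove the LCoSP for $\lo{GL}$, $\lo{Grz}$ and all fifteen logics of the modal cube. This includes $\lo{K4}$ and $\lo{S4}$, where uniform interpolation fails.
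\end{abstract}

\section{Introduction}

Many definability properties of a propositional logic $L$ can be read off the category $\Spf$, the dual of its finitely presented algebras. Beth definability and uniform interpolation, for instance, account for the regularity of this category \cite{GZ02}. A stronger condition is Barr-exactness, which requires every equivalence relation to be a kernel pair. In logical terms, a formula $\rho(\ov p_1,\ov p_2)$ that provably behaves as an equivalence should be a conjunction of formulas $\psi(\ov p_1)\leftrightarrow\psi(\ov p_2)$. This is seldom true. It fails for $\lo{IPC}$ by Ghilardi and Zawadowski \cite{GZ02}, for $\lo{S5}$ by De Berardinis \cite{DB25}, and for the dual of profinite Heyting algebras by Ye \cite{Ye26}.

Ghilardi and Zawadowski asked whether a weaker statement survives: is every regular epimorphism of $\mathbf{HA}_{fp}^{op}$ an effective descent morphism? That is, is this category \emph{almost Barr-exact}? Almeida and De Berardinis \cite{ADB26} translated the condition into the \emph{local coequivalence separation property} (LCoSP). They proved it for $\lo{S5}$ and its infinitary extension, by a calculus of bisimulations between finite clusters. To our knowledge, the question for $\lo{IPC}$ has remained open. One can also pose it for whole varieties, asking which embeddings are effective codescent morphisms. For Boolean algebras all of them are, by a theorem of Makkai; see \cite{Zan06} for this and for other varieties.

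In this paper we prove the following.
\begin{enumerate}
\item \textbf{The question of Ghilardi and Zawadowski has a positive answer.} Moreover, every embedding of arbitrary Heyting algebras is an effective codescent morphism (Theorem \ref{thm:ipc}).
\item \textbf{Exactly six consistent superintuitionistic logics are almost Barr-exact}, in the sense that $\Spf$ is. They are $\lo{IPC}$, $\lo{KC}$, $\lo{LC}$, $\lo{BD}_2$, $\lo{G}_3$ and $\lo{CPC}$. These are also exactly the ones for which all embeddings are effective codescent morphisms (Theorem \ref{thm:class}).
\item \textbf{The LCoSP holds for $\lo{GL}$, $\lo{Grz}$ and the whole modal cube} (Theorem \ref{thm:cube}). For all of these except $\lo{K4}$, $\lo{KD4}$ and $\lo{S4}$, we obtain effective codescent for arbitrary embeddings as well (Theorem \ref{thm:modal}).
\end{enumerate}

The proofs have two steps. First we show that two valuations are related by a descent datum as soon as they are related at each point. For this we need to amalgamate frames \emph{functorially}, and we call such a construction a \emph{lifting}. The basic example is the fibre product of frames. It is familiar from interpolation proofs as the zigzag product \cite{Marx95}, and it is the monoidal pullback of \cite{Ye26}. For two clusters it is the greatest admissible bisimulation, which is central to the proof in \cite{ADB26}. Second, we show that unrelated points are distinguished by an invariant formula. This follows from uniform interpolation when that is available, and from an analysis of a maximal cluster in the case of $\lo{K4}$ and $\lo{S4}$.

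Section \ref{sec:prelim} collects the background on duality and descent. Section \ref{sec:general} introduces liftings and proves a general descent theorem. Sections \ref{sec:si} and \ref{sec:modal} treat superintuitionistic and modal logics respectively.

\section{Logic, Duality and Descent}\label{sec:prelim}

\subsection{Frames and spaces}

A \emph{logic} is a normal modal logic or a superintuitionistic logic, and $\vdash_L$ is its global consequence relation. We call $L$ \emph{transitive} if it is superintuitionistic or extends $\lo{K4}$. We write $\mathsf{Alg}(L)$ for its variety and $\Free(Q)$ for the free algebra on a set $Q$. For the standard facts below see \cite{CZ97}.

A \emph{frame} $F$ is a general frame for $L$, with relation $\prec$ and algebra of admissible sets $F^+\in\mathsf{Alg}(L)$. We write $\le$ for $\prec$ when it is a preorder. In a \emph{Kripke frame} all subsets are admissible (all upsets, in the intuitionistic case). A \emph{morphism} is a p-morphism under which admissible sets have admissible preimages. In both settings, $\Diamond K$ is the set of points with a successor in $K$.

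A \emph{space} is a descriptive frame. It is a Stone space with a closed relation, and $\Diamond$ preserves its clopen sets. The admissible sets are the clopens (the clopen upsets, in the intuitionistic case), and every clopen is a Boolean combination of them. We identify $\Sp$ with the category of spaces and continuous p-morphisms, and write $A_*$ for the dual of an algebra $A$. Embeddings of algebras correspond to surjections. Quotients correspond to \emph{subspaces}, that is, closed sets which contain all successors of their points. The \emph{finitely presented} spaces form the full subcategory $\Spf$, which is closed under finite limits.

If $L$ is transitive, a subspace of a finitely presented space is finitely presented exactly when it is clopen. Also, in a space for such a logic, every non-empty closed set $D$ has a \emph{quasi-maximal} point $z$: one such that $z\prec z'\in D$ implies $z'\prec z$.

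\begin{notation}
We write $\otimes$ and $\otimes_B$ for products and pullbacks of spaces, and $\times_B$ for pullbacks of sets. If $W$ is equipped with a map to $B$, then $|w|$ denotes the image of $w\in W$ in $B$.
\end{notation}

\begin{definition}[Model]
A \emph{model} of a space $X$ on a frame $F$ is a function $x\colon F\to X$ such that $x^{-1}$ is a homomorphism $X^+\to F^+$.
\end{definition}

Every homomorphism $X^+\to F^+$ comes from a unique model. Morphisms into spaces are models, and a model on a space is a morphism. Models can be composed with morphisms on either side. A model of $W\otimes_BE$ is the same as a pair of models of $W$ and $E$ which agree over $B$.

\subsection{Descent data and local coequivalences}

\begin{definition}[Descent datum]
A \emph{descent datum} for $u\colon E\to B$ consists of morphisms $f\colon X\to E$ and $\xi\colon X\otimes_BE\to X$ satisfying
\begin{equation}\label{eq:D}
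f(x\cdot e)=e,\qquad x\cdot fx=x,\qquad (x\cdot e)\cdot e'=x\cdot e'.\tag{D}
\end{equation}
Here $x\colon F\to X$ and $e,e'\colon F\to E$ range over models which agree over $B$, and $x\cdot e$ stands for $\xi\circ(x,e)$.
\end{definition}

For models $x,x'\colon F\to X$, we write $x\sim x'$ if they agree over $B$ and $x'=x\cdot fx'$. By \eqref{eq:D}, this is an equivalence relation, $x\sim x\cdot e$, and
\begin{equation}\label{eq:sim}
x\sim x'\iff x\cdot e=x'\cdot e
\end{equation}
whenever both sides are defined. Put $R=X\otimes_BE$, let $d_0\colon R\to X$ be the projection, and let $d_1=\xi$. Then $x\sim x'$ if and only if $(x,x')$ factors through $(d_0,d_1)\colon R\to X\otimes X$. We call $R$ the \emph{descent equivalence relation} of the datum. It is \emph{effective} if it is the kernel pair of a morphism.

The morphism $u$ is an \emph{effective descent morphism} if pulling back along $u$ is an equivalence between objects over $B$ and descent data. The dual homomorphism is then an \emph{effective codescent morphism}. We use the following facts from \cite[Section 3, in particular Theorem 3.7]{JST04}.

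\begin{theorem}\label{thm:jst}
In a category with finite limits, an effective descent morphism is a pullback-stable regular epimorphism, and all its descent equivalence relations are effective. In a regular category, conversely, a regular epimorphism whose descent equivalence relations are all effective is an effective descent morphism.
\end{theorem}

Suppose that $B$, $E$ and $X$ are finitely presented. We can present them by formulas with $\gamma(\ov p,\ov q,\ov r)\vdash_L\beta(\ov p,\ov q)\vdash_L\alpha(\ov p)$. Then $\xi$ is given by a tuple of formulas $\ov\xi(\ov p,\ov q_1,\ov q_2,\ov r)$, the \emph{local transition terms} of \cite{ADB26}. Using a subscript $i$ for the $i$-th copy of the variables, $R$ is presented by the \emph{local coequivalence relation}
\[
\rho=\gamma_1\wedge\gamma_2\wedge(\ov p_1\leftrightarrow\ov p_2)\wedge\bigl(\ov\xi(\ov p_1,\ov q_1,\ov q_2,\ov r_1)\leftrightarrow\ov r_2\bigr).
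\]
It is effective in $\Spf$ if and only if $\rho$ \emph{separates variables}, meaning that for some formulas $\psi^1,\dots,\psi^m$,
\[
\rho\dashv\vdash_L\gamma_1\wedge\gamma_2\wedge\bigwedge_{j=1}^m(\psi^j_1\leftrightarrow\psi^j_2).
\]
The logic $L$ has the \emph{LCoSP} if this always happens, that is, if all descent equivalence relations in $\Spf$ are effective. This dictionary is from \cite[Section 4]{ADB26}. It involves only presentations, so it applies equally to superintuitionistic logics.

\section{Liftings and invariants}\label{sec:general}

\subsection{Three conditions on a logic}

\begin{definition}[Lifting]
A \emph{lifting} of a morphism $u\colon E\to B$ consists of a set $C$ with a function $C\to B$ whose image contains $u(E)$, together with, for every space $W$ over $B$, a frame $\widehat W$ with underlying set $W\times_BC$ and a model $\epsilon_W\colon\widehat W\to E$. We require that:
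\begin{enumerate}
\item the projection $\pi_W\colon\widehat W\to W$ is a morphism, and it agrees with $\epsilon_W$ over $B$;
\item for every morphism $g\colon V\to W$ of spaces over $B$, the map $g\times1\colon\widehat V\to\widehat W$ is a morphism, and $\epsilon_W\circ(g\times1)=\epsilon_V$.
\end{enumerate}
\end{definition}

Note that $\pi_W$ is surjective whenever $W\to B$ factors through $u$. We shall consider the following conditions on $L$.
\begin{itemize}
\item[(A)] \emph{Amalgamation at points.} For all spaces $W$ and $E$ over $B$, the comparison map $W\otimes_BE\to W\times_BE$ is surjective.
\item[(L)] \emph{Liftings.} Every morphism between finitely presented spaces has a lifting.
\item[(O)] \emph{Open projections.} For finite $\ov p,\ov q$, the projection $\Free(\ov p,\ov q)_*\to\Free(\ov p)_*$ is an open map.
\end{itemize}

Condition (O) is trivial for locally tabular logics. It holds for a modal logic with uniform interpolation, because the image of a clopen $\phi$ is defined by the strongest formula in $\ov p$ which $\phi$ implies.

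\begin{definition}[Natural amalgams]
We say that $L$ has \emph{natural amalgams} if every $u\colon E\to B$ has a lifting in which $C=E$, each $\widehat W$ is a Kripke frame, and $\epsilon_W$ is the second projection. We say that $L$ is \emph{product-closed} if, for all spaces $W$ and $E$ over $B$, the set $W\times_BE$ with the componentwise relation is a Kripke frame for $L$.
\end{definition}

\begin{lemma}\label{lem:nat}
A product-closed logic has natural amalgams. A logic with natural amalgams satisfies \textup{(A)} and \textup{(L)}.
\end{lemma}
\begin{proof}
Let $(w,e)\in W\times_BE$ and $w\prec w'$. Then $|e|\prec|w'|$, so $e$ has a successor $e'$ with $|e'|=|w'|$. Hence $\pi_W$ is a p-morphism, and by symmetry so is $\epsilon_W$. The map $g\times1$ is a p-morphism because $g$ is. For the second claim, (L) is immediate, and the model $(\pi_W,\epsilon_W)\colon\widehat W\to W\otimes_BE$ is a section of the comparison map.
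\end{proof}

\begin{lemma}\label{lem:reg}
If $L$ satisfies \textup{(A)}, then $\Sp$ is regular, and its regular epimorphisms are the surjections. If in addition $L$ satisfies \textup{(O)} and is transitive or locally tabular, the same holds for $\Spf$.
\end{lemma}
\begin{proof}
By (A), surjections are stable under pullback. Let $u\colon E\to B$ be surjective, and let $k$ coequalize its kernel pair. By (A), $k$ is constant on the fibres of $u$, so $k=k'u$ for a function $k'$. As $u$ is a closed surjective p-morphism, $k'$ is a continuous p-morphism. Thus surjections are regular epimorphisms. Every morphism is a surjection followed by the inclusion of a subspace, and the first claim follows.

For the second claim it suffices that images of morphisms between finitely presented spaces be finitely presented. This is clear in the locally tabular case. In the transitive case, such a morphism is the restriction of a projection $\Free(\ov p,\ov q)_*\to\Free(\ov p)_*$ to clopen subspaces. Its image is clopen by (O).
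\end{proof}

\subsection{Comparing morphisms point by point}

For the rest of this section we assume (A) and fix a descent datum $(X,f,\xi)$ for $u\colon E\to B$. For \emph{points} $x,x'\in X$, write $x\approx x'$ if $x=d_0(r)$ and $x'=d_1(r)$ for some $r\in R$. Clearly $x\approx x'$ implies $|x|=|x'|$. If $g\sim g'$ are models, then $g(w)\approx g'(w)$ for all $w$, since $(g,g')$ factors through $R$.

\begin{lemma}\label{lem:approx}
The relation $\approx$ is a closed equivalence relation and a bisimulation.
\end{lemma}
\begin{proof}
It is closed and a bisimulation because $d_0,d_1$ are continuous p-morphisms and $R$ is compact. Reflexivity and symmetry follow from $1_X\sim1_X$ and $d_1\sim d_0$. If $d_1(r)=d_0(r')$, then by (A) the pair $(r,r')$ comes from a point of $R\otimes_XR$. The projections $\kappa_1,\kappa_2$ of this pullback satisfy $d_0\kappa_1\sim d_1\kappa_1=d_0\kappa_2\sim d_1\kappa_2$. Hence $d_0(r)\approx d_1(r')$.
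\end{proof}

We want to recover $\sim$ from $\approx$. This is easy when $u$ itself has a lifting.

\begin{lemma}\label{lem:h}
Suppose that $u$ has a lifting, and let $h=\pi_X\cdot\epsilon_X\colon\widehat X\to X$. Then:
\begin{enumerate}
\item $h(x,c)\approx x$, and $h(x,c)=h(x',c)$ whenever $x\approx x'$;
\item if $g,g'\colon W\to X$ are morphisms of spaces with $g(w)\approx g'(w)$ for all $w$, then $g\sim g'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h\sim\pi_X$, so $h(x,c)\approx x$. For any morphism $g\colon W\to X$,
\[
h\circ(g\times1)=g\pi_W\cdot\epsilon_W.
\]
Since $d_0\sim d_1$, this and \eqref{eq:sim} give $h\circ(d_0\times1)=h\circ(d_1\times1)$, which completes 1. In the situation of 2 we get $g\pi_W\cdot\epsilon_W=g'\pi_W\cdot\epsilon_W$, so $g\pi_W\sim g'\pi_W$. The relation $\sim$ is defined by equalities of functions and $\pi_W$ is surjective, so $g\sim g'$.
\end{proof}

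For arbitrary $u$ we approximate $E$ by spaces which are finitely presented over $B$.

\begin{notation}\label{not:Q}
Fix a set $Q$ of generators of $E^+$. For a space $W$, put $W[Q]=W\otimes\Free(Q)_*$, with projection $\pr_W\colon W[Q]\to W$. A morphism $g\colon V\to W$ induces $g[Q]\colon V[Q]\to W[Q]$. We regard $E$ as a subspace of $B[Q]$. For $W$ over $B$ and $N\subseteq B[Q]$, let $N_W$ be the preimage of $N$ in $W[Q]$. Thus $E_W=W\otimes_BE$. In particular $E_X=R$, and $d_0$ is the restriction of $\pr_X$.
\end{notation}

By \eqref{eq:sim}, the maps $d_1\circ d_0[Q]$ and $d_1\circ d_1[Q]$ coincide on $E_R$. Hence, for $a\subseteq X$ and $K\subseteq X[Q]$,
\begin{equation}\label{eq:coc}
K\cap R=d_1^{-1}a\quad\Longrightarrow\quad d_0[Q]^{-1}K\text{ and }d_1[Q]^{-1}K\text{ agree on }E_R.
\end{equation}

\begin{proposition}\label{prop:pointwise}
Assume \textup{(A)} and \textup{(L)}. Two morphisms of spaces $g,g'\colon W\to X$ satisfy $g\sim g'$ if and only if $g(w)\approx g'(w)$ for all $w\in W$.
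\end{proposition}
\begin{proof}
Only the right-to-left implication needs proof. The morphisms $g,g'$ agree over $B$. Replacing $g$ by $g\cdot fg'$, we may assume $fg=fg'$, and we must show that $g=g'$. Fix $a\in X^+$.

The algebra $R^+$ is generated by the images of $X^+$ and $E^+$. So there are a term $\theta$ and finite tuples $\ov a$ in $X^+$ and $\ov s$ in $E^+$ such that
\[
(x\cdot e)^{-1}a=\theta(x^{-1}\ov a,\;e^{-1}\ov s)
\]
for all models $x,e$ which agree over $B$. For each entry $a_j$ of $\ov a$, choose an admissible $K_j\subseteq X[Q]$ with $K_j\cap R=d_1^{-1}a_j$. Then:
\begin{enumerate}
\item[(i)] $d_0[Q]^{-1}K_j$ and $d_1[Q]^{-1}K_j$ agree on $E_R$, by \eqref{eq:coc};
\item[(ii)] $\pr_X^{-1}a$ and $\theta(\ov K,\,\pr_X^{-1}f^{-1}\ov s)$ agree on $E_X$, because $d_0=d_1\cdot fd_0$.
\end{enumerate}
Now $E$ is the directed intersection of the subspaces $E'\supseteq E$ of $B[Q]$ which are defined by a single equation $\beta(\ov b,\ov q)=\top$, with $\ov b$ in $B^+$ and $\ov q$ in $Q$. By compactness, (i) and (ii) remain true with some such $E'$ in place of $E$.

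By (L), take a lifting of $(\Free(\ov p,\ov q)/\beta)_*\to\Free(\ov p)_*$. The tuple $\ov b$ makes every space $V$ over $B$ into a space over $\Free(\ov p)_*$, so $\widehat V$ is defined. Let $k_V\colon\widehat V\to V[Q]$ be the model with first component $\pi_V$ which interprets $\ov q$ according to $\epsilon_V$, and the rest of $Q$ as $\emptyset$. Its image lies in $E'_V$, and $k_V$ is natural in $V$. Moreover $\pi_W$ is surjective, since $fg$ maps $W$ into $E\subseteq E'$.

Consider the models $m=k_X\circ(g\times1)$ and $m'=k_X\circ(g'\times1)$ on $\widehat W$. Given $(w,c)\in\widehat W$, choose $r\in R$ with $d_0(r)=g(w)$ and $d_1(r)=g'(w)$. By naturality,
\[
m(w,c)=d_0[Q]\,k_R(r,c)\qquad\text{and}\qquad m'(w,c)=d_1[Q]\,k_R(r,c).
\]
So (i) gives $m^{-1}K_j=m'^{-1}K_j$ for all $j$. Applying $m^{-1}$ and $m'^{-1}$ to (ii), we obtain
\[
\pi_W^{-1}g^{-1}a=\theta\bigl(m^{-1}\ov K,\,\pi_W^{-1}(fg)^{-1}\ov s\bigr)=\theta\bigl(m'^{-1}\ov K,\,\pi_W^{-1}(fg')^{-1}\ov s\bigr)=\pi_W^{-1}g'^{-1}a.
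\]
Hence $g^{-1}a=g'^{-1}a$. As $a$ was arbitrary, $g=g'$.
\end{proof}

\subsection{Invariants and effective descent}

\begin{definition}[Invariants]
A subset of $X$ is \emph{invariant} if it is a union of $\approx$-classes. The datum has \emph{enough invariants} if any two points $x\not\approx x'$ are separated by an invariant clopen set.
\end{definition}

Since $\approx$ is a bisimulation, $\Diamond$ preserves invariant sets.

\begin{proposition}\label{prop:criterion}
Assume \textup{(A)} and \textup{(L)}. If the datum has enough invariants, then $R$ is effective in $\Sp$. If moreover $B,E,X$ are finitely presented, then $R$ is effective in $\Spf$.
\end{proposition}
\begin{proof}
We first check that invariant \emph{admissible} sets suffice to separate inequivalent points. This is an issue only in the intuitionistic case, where we use the usual difference chain. For an invariant clopen $K$, put $K_0=K$ and $K_{n+1}=\Diamond K_n\setminus K_n$. These sets are invariant clopens, $K_n=\Diamond K_n\setminus K_{n+1}$, and $K_{n+2}\subseteq K_n$. So a point of $K_n$ starts an ascending chain which passes $n$ times between $K$ and its complement. If $K$ is a Boolean combination of $m$ upsets, this forces $K_{m+1}=\emptyset$. Thus $K$ is a Boolean combination of the invariant clopen upsets $X\setminus\Diamond K_n$.

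Let $J$ be the set of invariant admissible sets, and let $\psi\colon X\to\Free(J)_*$ be the morphism they define. For morphisms $g,g'\colon W\to X$, we have $\psi g=\psi g'$ if and only if $g(w)\approx g'(w)$ for all $w$. By Proposition \ref{prop:pointwise}, this is equivalent to $g\sim g'$. So $R$ is the kernel pair of $\psi$.

This says that $R^+$ is the quotient of $(X\otimes X)^+$ identifying the two copies of each $a\in J$. If both algebras are finitely presented, then finitely many of these identifications suffice, and $J$ can be replaced by a finite subset.
\end{proof}

\begin{proposition}\label{prop:invariants}
Assume \textup{(A)} and \textup{(O)}. Then every descent datum has enough invariants.
\end{proposition}
\begin{proof}
For $g\colon V\to W$ we have $V[Q]=V\otimes_WW[Q]$. So (A) gives, for all $K\subseteq W[Q]$,
\begin{equation}\label{eq:bc}
\pr_V\bigl(g[Q]^{-1}K\bigr)=g^{-1}(\pr_WK).
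\end{equation}
A clopen subset of $V[Q]$ involves only finitely many elements of $V^+$ and of $Q$. It is therefore of the form $g[Q]^{-1}K$, where $g\colon V\to\Free(\ov p)_*$ and $K$ is the preimage of a clopen under a surjection $\Free(\ov p,Q)_*\to\Free(\ov p,\ov q)_*$. By (O) and \eqref{eq:bc}, the map $\pr_V$ sends clopens to clopens.

Let $x\not\approx x'$. The class of $x'$ is closed, so there is a clopen $a\subseteq X$ which contains $x$ and misses this class. Choose a clopen $K\subseteq X[Q]$ with $K\cap R=d_1^{-1}a$. Consider two compact sets:
\begin{itemize}
\item the symmetric difference of $d_0[Q]^{-1}K$ and $d_1[Q]^{-1}K$, which misses $E_R$ by \eqref{eq:coc};
\item the set $K\cap\pr_X^{-1}\{x'\}$, which misses $E_X$ by the choice of $a$.
\end{itemize}
Their images in $B[Q]$ are compact and disjoint from $E$. Take a clopen $N\supseteq E$ which misses both images, and put
\[
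I=\pr_X(K\cap N_X).
\]
Then $I$ is clopen and $x'\notin I$. Also $x\in I$, because $x\approx x$ and $x\in a$. By \eqref{eq:bc} we have $d_i^{-1}I=\pr_R(d_i[Q]^{-1}K\cap N_R)$, and by the choice of $N$ this set is the same for $i=0,1$. So $I$ is invariant.
\end{proof}

\begin{theorem}\label{thm:general}
Let $L$ satisfy \textup{(A)}, \textup{(L)} and \textup{(O)}. Then $L$ has the LCoSP, and every embedding of $L$-algebras is an effective codescent morphism. If $L$ is transitive or locally tabular, then $\Spf$ is almost Barr-exact.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:criterion} and \ref{prop:invariants}, all descent equivalence relations are effective, both in $\Sp$ and in $\Spf$. Now apply Lemma \ref{lem:reg} and Theorem \ref{thm:jst}.
\end{proof}

\section{Coequivalence separation in superintuitionistic logics}\label{sec:si}

\subsection{Intuitionistic logic and five of its extensions}

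We use the open mapping theorem of van Gool and Reggio \cite{vGR18}, a strengthening of Pitts' uniform interpolation theorem \cite{Pitts92}. It states that every continuous p-morphism between duals of finitely presented Heyting algebras is an open map.

\begin{theorem}\label{thm:ipc}
The category $\mathbf{HA}_{fp}^{op}$ is almost Barr-exact, and $\lo{IPC}$ has the LCoSP. Every embedding of Heyting algebras is an effective codescent morphism.
\end{theorem}
\begin{proof}
A fibre product of posets is a poset, so $\lo{IPC}$ is product-closed. Condition (O) is a case of the open mapping theorem. Apply Lemma \ref{lem:nat} and Theorem \ref{thm:general}.
\end{proof}

By Maksimova's theorem \cite{Mak77}, Craig interpolation for a superintuitionistic logic is equivalent to amalgamation for its variety, and exactly seven consistent logics have it. Besides $\lo{IPC}$ and $\lo{CPC}$, they are the following, listed with the condition that defines their spaces.
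\begin{itemize}
\item $\lo{KC}$: the points above any given point have a greatest element.
\item $\lo{LC}$: the points above any given point form a chain.
\item $\lo{BD}_2$: there is no chain of three points.
\item $\lo{G}_3$: there is no chain of three points, and each point sees one maximal point.
\item $\lo{V}$: there is no chain of three points, and each point sees at most two maximal points.
\end{itemize}
Kripke frames with these properties validate the respective logics. All seven are locally tabular, except $\lo{IPC}$ and $\lo{KC}$.

\begin{proposition}\label{prop:five}
The logics $\lo{KC}$, $\lo{LC}$, $\lo{BD}_2$, $\lo{G}_3$ and $\lo{CPC}$ have natural amalgams and satisfy \textup{(O)}.
\end{proposition}
\begin{proof}
Only $\lo{KC}$ requires an argument for (O). In any Heyting algebra, the elements $a$ with $\neg a\vee\neg\neg a=\top$ form a subalgebra. So the free $\lo{KC}$-algebra on $\ov p$ is the Heyting algebra presented by $\bigwedge_{p\in\ov p}(\neg p\vee\neg\neg p)$, and the open mapping theorem applies.

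Clearly $\lo{CPC}$ is product-closed. So is $\lo{KC}$: the greatest points above $w$ and above $e$ both lie over the greatest point above $|w|=|e|$. For the other three logics we put a smaller order $\preceq$ on $W\times_BE$.

\smallskip\noindent\emph{The logics $\lo{BD}_2$ and $\lo{G}_3$.} Let $(w,e)\preceq(w',e')$ if the two pairs are equal, or if $w\le w'$, $e\le e'$ and both $w'$ and $e'$ are maximal. This order has no chain of three points. In the case of $\lo{G}_3$, each pair sees one maximal pair. A p-morphism of spaces preserves maximal points, and it maps the maximal points above $v$ onto the maximal points above the image of $v$. Since every strict successor in $W$ or $E$ is maximal, the two projections and the maps $g\times1$ are p-morphisms.

\smallskip\noindent\emph{The logic $\lo{LC}$.} For $b\ge|e|$, the points above $e$ lying over $b$ form a non-empty closed chain. Let $e_b$ be its least element. Similarly, for $b\ge|w|$, let $w^b$ be the greatest point above $w$ lying over $b$. Call $w$ \emph{final} if $w=w^{|w|}$. Define
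\[
(w,e)\preceq(w',e')\iff w\le w',\ \ e\le e',\ \text{ and either $w'$ is final or }e'=e_{|e'|}.
\]
For transitivity, let $(w,e)\preceq(w',e')\preceq(w'',e'')$ with $w''$ not final, and put $b=|e''|$. Then $e''=(e')_b$. If $b>|e'|$, then $(e')_b=e_b$, since the points above $e$ form a chain. If $b=|e'|$, then $e''=e'$ and $w'$ is not final, so again $e''=e_b$.

The successors of $(w,e)$ over $b$ have the form $(w',e_b)$ or $(w^b,e')$. It follows that the successors of $(w,e)$ form a chain in the product order. On this chain $\preceq$ agrees with the product order, because $e\le e'\le e_b$ implies $(e')_b=e_b$. So we have an $\lo{LC}$-frame. The pairs $(w',e_b)$ and $(w^b,e')$ also witness the back conditions for the two projections.

Finally, a morphism $g\colon V\to W$ over $B$ preserves final points, and hence $g(v^b)=g(v)^b$. So $g\times1$ is monotone. Given $(g(v),e)\preceq(w',e')$, lift $w'$ to $v^{|w'|}$ if $w'$ is final, and to any preimage above $v$ otherwise. This gives the back condition.
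\end{proof}

\subsection{The fork and the classification}

The remaining logic $\lo{V}$ behaves differently.

\begin{example}[$\lo{V}$ lacks the LCoSP]\label{ex:fork}
Let $B$ be the chain $0<1$. Let $E$ be the fork with root $o$ and maximal points $a_0,a_1$, and let $\sigma$ be its non-trivial automorphism. The map $u\colon E\to B$ with $u(o)=0$ and $u(a_i)=1$ is the coequalizer of $1_E$ and $\sigma$. Let $X$ have two minimal points $o_0,o_1$, each below both $a_0$ and $a_1$. Let $f\colon X\to E$ identify $o_0$ and $o_1$.

Suppose that $W$ is a finite $\lo{V}$-space over $B$, that $e,e'\colon W\to E$ are morphisms over $B$, and that $|w|=0$. As $w$ has at most two strict successors, both $e$ and $e'$ map the upset of $w$ bijectively onto $E$. Let $s_w(e,e')\in\mathbb Z/2$ be $0$ if these bijections coincide, and $1$ otherwise. For a morphism $x\colon W\to X$ over $B$, define
\[
(x\cdot e)(w)=\begin{cases}e(w)&\text{if }|w|=1,\\ o_{\,i+s_w(fx,e)}&\text{if }x(w)=o_i.\end{cases}
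\]
This is a p-morphism, and it is natural in $W$. Since $X\otimes_BE$ is finite, we obtain a morphism $\xi\colon X\otimes_BE\to X$. The equations \eqref{eq:D} follow from $s_w(e,e)=0$ and $s_w(e,e')+s_w(e',e'')=s_w(e,e'')$.

Let $x_i\colon E\to X$ be the section of $f$ with $x_i(o)=o_i$. Then $x_0\cdot\sigma=x_1\sigma$, so $x_0\sim x_1\sigma$. On the other hand $x_0\cdot fx_1=x_0\ne x_1$, so $x_0\not\sim x_1$. But any morphism $k$ with $kx_0=kx_1\sigma$ identifies $o_0$ with $o_1$, and so satisfies $kx_0=kx_1$. Thus this descent equivalence relation is not a kernel pair, among finite spaces or among all spaces.
\end{example}

\begin{theorem}\label{thm:class}
For a consistent superintuitionistic logic $L$, the following are equivalent:
\begin{enumerate}
\item $\Spf$ is almost Barr-exact.
\item Every embedding of $L$-algebras is an effective codescent morphism.
\item $L$ has Craig interpolation and the LCoSP.
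\item $L$ is one of $\lo{IPC}$, $\lo{KC}$, $\lo{LC}$, $\lo{BD}_2$, $\lo{G}_3$, $\lo{CPC}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition 4 implies the others by Theorems \ref{thm:general} and \ref{thm:ipc}, Proposition \ref{prop:five} and Maksimova's theorem. By Example \ref{ex:fork} and Theorem \ref{thm:jst}, conditions 1--3 all fail for $\lo{V}$. It remains to see that each of 1 and 2 implies interpolation.

Under 2, embeddings are stable under pushout, so $\mathsf{Alg}(L)$ has amalgamation.

Under 1 we need only regularity; compare \cite{GZ02}. Every superintuitionistic logic has the Beth property \cite{Kre60}, so epimorphisms in $\mathsf{Alg}(L)_{fp}$ are surjective. Let $\phi(\ov p,\ov q)\vdash_L\chi(\ov p,\ov r)$. By regularity, $\Free(\ov p)\to\Free(\ov p,\ov q)/\phi$ factors as an epimorphism followed by a regular monomorphism. The latter has the form $\Free(\ov p)/\mu\to\Free(\ov p,\ov q)/\phi$, where $\phi\vdash_L\mu(\ov p)$. Its pushout $\Free(\ov p,\ov r)/\mu\to\Free(\ov p,\ov q,\ov r)/\phi$ is again a monomorphism, hence injective. So $\mu\vdash_L\chi$, and $\mu$ is an interpolant.
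\end{proof}

\section{Coequivalence separation in modal logics}\label{sec:modal}

The \emph{modal cube} consists of the fifteen logics obtained from $\lo K$ by adding some of the axioms $\lo D,\lo T,\lo B,\lo 4,\lo 5$. All of them are product-closed. Indeed, their spaces satisfy the corresponding first-order conditions. Reflexivity, symmetry, transitivity and the Euclidean property are universal Horn conditions, so they pass to fibre products. Seriality does too, because the projections are p-morphisms.

\subsection{Logics with uniform interpolation}

Uniform interpolation holds for $\lo{K}$, $\lo{KD}$, $\lo{KT}$, $\lo{KB}$, $\lo{KDB}$ and $\lo{KTB}$; see \cite{Kur20} for proofs and earlier references. It also holds for $\lo{GL}$ \cite{Sha93} and $\lo{Grz}$ \cite{Vis96}. The six logics of the cube which extend $\lo{K5}$ are locally tabular \cite{NT85}. So all of these satisfy (O).

The logics $\lo{GL}$ and $\lo{Grz}$ are not canonical, and for them we replace the points of $E$ by finitely many types. The formulas $\Box(\sigma\to\Box\sigma)$ below are borrowed from the usual completeness proof for $\lo{Grz}$ \cite{Boo93}.

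\begin{proposition}\label{prop:gl}
The logics $\lo{GL}$ and $\lo{Grz}$ satisfy \textup{(A)} and \textup{(L)}.
\end{proposition}
\begin{proof}
Condition (A) is the dual form of superamalgamation, and follows from Craig interpolation. Suppose that $(w,e)\in W\times_BE$ is outside the image of the comparison map. Then there are clopens $a\ni w$ and $a'\ni e$ with $a\wedge a'=\bot$ in the pushout of $W^+$ and $E^+$ under $B^+$. Present the pushout by the diagrams of $W^+$ and $E^+$, in variables which overlap only in names for elements of $B^+$. For finite parts $\delta,\delta'$ of these diagrams, $L$ proves
\[
(\delta\wedge\Box\delta\wedge a)\to\neg(\delta'\wedge\Box\delta'\wedge a').
\]
An interpolant defines a clopen of $B$ which contains $|w|$ but not $|e|$, a contradiction.

\smallskip\noindent\emph{Construction of the lifting.} Let $u\colon E\to B$ be presented by $\beta(\ov p,\ov q)\vdash_L\alpha(\ov p)$. Let $\Sigma_0$ consist of $\ov p$, $\ov q$ and the subformulas of $\beta$. For $\lo{GL}$ put $\Sigma=\Sigma_0$. For $\lo{Grz}$, obtain $\Sigma$ by adding $\Box(\sigma\to\Box\sigma)$ for each $\Box\sigma\in\Sigma_0$. The \emph{type} $t(e)$ of $e\in E$ is the set of members of $\Sigma$ true at $e$. Let $T$ be the finite set of types of points of $E$, and let $t^\Box$ be the set of boxed formulas in $t$.

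By (O), the sets $U_t=\{|e|:t(e)=t\}$ are clopen in $B$. Put $C=\{(b,t):b\in U_t\}$. For a space $W$ over $B$, let $\tau(w)=\{t:|w|\in U_t\}$. Then
\[
\widehat W=\{(w,t):t\in\tau(w)\}
\]
is a clopen subset of $W\times T$, and we take its clopen subsets as admissible.

For $\lo{GL}$, let $(w,t)\prec(w',t')$ if $w\prec w'$ and $\sigma,\Box\sigma\in t'$ for all $\Box\sigma\in t$. For $\lo{Grz}$, let $(w,t)\le(w',t')$ if $w\le w'$ and one of the following holds:
\begin{enumerate}
\item[(i)] $t=t'$;
\item[(ii)] $t^\Box\subsetneq t'^\Box$;
\item[(iii)] $t^\Box=t'^\Box$, and $\tau(w'')\ne\tau(w)$ for some $w''$ with $w\le w''\le w'$.
\end{enumerate}
Both relations are transitive. The only case to check is a step (i) from $w$ to $w'$ followed by a step (iii) with witness $w''$. There $\tau(w')\neq\tau(w'')$, so one of them differs from $\tau(w)$.

The operator $\Diamond$ preserves clopens. For (iii), note that $w$ sees a point of $K\subseteq W$ through a change of $\tau$ exactly when $w\in P\cap\Diamond(\Diamond K\setminus P)$ for one of the finitely many level sets $P$ of $\tau$. The maps $g\times1$ are morphisms, since $g$ is a continuous p-morphism preserving $\tau$.

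To see that $\pi_W$ is a p-morphism, let $(w,t)\in\widehat W$ and $w\prec w'$. Choose $e$ of type $t$ over $|w|$, and a successor $e'$ of $e$ over $|w'|$. For $\lo{GL}$, the pair $(w',t(e'))$ is a successor of $(w,t)$. For $\lo{Grz}$ the same pair works if $\tau(w')\ne\tau(w)$, and otherwise $(w',t)$ does.

\smallskip\noindent\emph{The frame validates $L$.} A transitive frame validates $\lo{GL}$ if and only if no non-empty admissible $K$ satisfies $K\subseteq\Diamond K$. If $K\subseteq\widehat W$ were such a set, then so would be the clopen $\pi_W(K)\subseteq W$, which is impossible.

The $\lo{Grz}$ axiom says that $K\subseteq\Diamond\bigl(K\setminus\Diamond(\Diamond K\setminus K)\bigr)$ for all admissible $K$. A preordered frame validates it provided no non-empty admissible $K$ satisfies $K\subseteq\Diamond(\Diamond K\setminus K)$, since the set of points at which an instance fails satisfies this inclusion. So let $K\subseteq\widehat W$ be a non-empty clopen, and let $w$ be quasi-maximal in $\pi_W(K)$. The cluster of $w$ is $\{w\}$. Otherwise some clopen $K'\subseteq\pi_W(K)$ would contain $w$ and omit another point of that cluster, and the axiom would fail for $K'$ at $w$.

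Choose $(w,t)\in K$ with $t^\Box$ maximal. If $(w,t)\le(w'',t'')\le(w',t')\in K$, then $w=w''=w'$ and $t^\Box=t''^\Box=t'^\Box$. So the first step is of kind (i), and $(w'',t'')=(w,t)\in K$. Hence $(w,t)\notin\Diamond(\Diamond K\setminus K)$.

\smallskip\noindent\emph{The model $\epsilon_W$.} Make a variable true at $(w,t)$ if it belongs to $t$. We show by induction that $\sigma\in\Sigma_0$ is true at $(w,t)$ if and only if $\sigma\in t$. The Boolean cases are clear. If $\Box\sigma\in t$, then $\sigma$ belongs to the type of every successor.

Suppose that $\Box\sigma\notin t$, and choose $e$ of type $t$ over $|w|$. For $\lo{GL}$, take a successor $e'$ of $e$ refuting $\sigma$. For $\lo{Grz}$ we may assume $\sigma\in t$, and the axiom gives $e'\ge e$ satisfying $\neg\sigma\wedge\Box(\sigma\to\Box\sigma)$. Since $\sigma\to\Box\sigma$ fails at $e$, we have $t^\Box\subsetneq t(e')^\Box$. In either case, lift $|e'|$ to a successor $w'$ of $w$. Then $(w',t(e'))$ is a successor of $(w,t)$ refuting $\sigma$.

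Thus $\beta$ is true everywhere, and the valuation defines a model $\epsilon_W\colon\widehat W\to E$. It agrees with $\pi_W$ over $B$ and is natural in $W$, as one sees on the generators.
\end{proof}

\begin{theorem}\label{thm:modal}
Let $L$ be $\lo{GL}$, $\lo{Grz}$, or a logic of the modal cube other than $\lo{K4}$, $\lo{KD4}$ and $\lo{S4}$. Then $L$ has the LCoSP, and every embedding of $L$-algebras is an effective codescent morphism. If $L$ is $\lo{GL}$, $\lo{Grz}$, or a logic of the cube extending $\lo{K5}$, then $\Spf$ is almost Barr-exact.
\end{theorem}
\begin{proof}
Each of these logics satisfies (O). Conditions (A) and (L) hold by Lemma \ref{lem:nat} or Proposition \ref{prop:gl}. Apply Theorem \ref{thm:general}.
\end{proof}

\begin{remark}
Interpolation alone does not give the LCoSP in modal logic either. The modal logic of the reflexive fork is tabular and has Craig interpolation \cite{GM05}. Its finite spaces and their morphisms are those of $\lo V$, so Example \ref{ex:fork} applies to it.
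\end{remark}

\subsection{Local coequivalences in K4 and S4}

Uniform interpolation fails for $\lo{S4}$ \cite{GZ95}, and consequently for $\lo{K4}$ and $\lo{KD4}$ (see \cite{Kur20}). So we need another source of invariants. The claim in the next proof adapts the standard argument that the top layers of a finitely generated transitive frame are finite \cite[Chapter 8]{CZ97}.

\begin{proposition}\label{prop:k4}
Let $L\supseteq\lo{K4}$ be product-closed. Then every descent datum with $B,E,X$ finitely presented has enough invariants.
\end{proposition}
\begin{proof}
Let $Y=X/{\approx}$. By Lemma \ref{lem:approx}, it is a compact Hausdorff space with a closed transitive relation, and $X\to Y$ is a p-morphism over $B$. Let $Z$ be the dual of the algebra of invariant clopens. The surjection $X\to Z$ induces a continuous p-morphism $\nu\colon Y\to Z$ over $B$. Its fibres are the quasi-components of $Y$, so they are connected. We must show that they are singletons.

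\smallskip\noindent\emph{Step 1: a maximal counterexample.} Both $R$ and $P=X\otimes_ZX$ are subspaces of $X\otimes X$. We have $R\subseteq P$, and $R$ is clopen because it is finitely presented. So the image $D\subseteq Z$ of $P\setminus R$ is closed. If $z\notin D$, then $\nu^{-1}\{z\}$ is a singleton: by (A), any two points of $X$ over $z$ come from a point of $P$, and this point lies in $R$.

Suppose that $D\ne\emptyset$, and let $z$ be quasi-maximal in $D$. Put
\[
\Gamma=\{z\}\cup\{z':z\prec z'\prec z\},\qquad O=\{z':z\prec z'\}\setminus\Gamma,\qquad S=\nu^{-1}\Gamma.
\]
The fibres over $O$ are singletons, so we identify $O$ with its preimage in $Y$. Every point of $S$ sees all of $O$, and sees nothing outside $S\cup O$.

It suffices to prove that the fibres over $\Gamma$ are singletons as well. For then, on the subspace of $P$ generated by any point over $z$, the two projections to $X$ are pointwise $\approx$-related. By Lemma \ref{lem:h} this subspace lies in $R$, which contradicts $z\in D$.

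\smallskip\noindent\emph{Step 2: a finite part of $E$.} If $z$ is irreflexive, let $\Delta=\{e\}$ for any $e\in E$ over $|z|$. If $z$ is reflexive, let $\Gamma_B$ be the cluster of $|z|$ in $B$, and let $\Delta$ be the cluster of a quasi-maximal point $e$ of the non-empty closed set $u^{-1}\Gamma_B$. In this case $e$ has a successor over each point of $\Gamma_B$, and every successor of $e$ over $\Gamma_B$ belongs to $\Delta$. The cluster $\Delta$ is finite, because $E^+$ is finitely generated and two points of a cluster which satisfy the same generators coincide.

Give $Y\times_BE$ the componentwise relation, and consider its subset $\widetilde S=S\times_B\Delta$. In both cases:
\begin{enumerate}
\item[(a)] the projection $\widetilde S\to S$ is a surjective p-morphism for the restricted relations, with finite fibres;
\item[(b)] all points of $\widetilde S$ have the same successors outside $\widetilde S$, namely the pairs $(y',e')$ with $y'\in O$ and $e\prec e'$.
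\end{enumerate}
By Lemma \ref{lem:h}, the model $h\colon X\times_BE\to X$ factors through a map $h\colon Y\times_BE\to X$, and $h(y,e')$ belongs to the class $y$. Fix finitely many generators of $X^+$, and let the \emph{colour} of $s\in Y\times_BE$ be the set of generators containing $h(s)$. The quotient map $X\times_BE\to Y\times_BE$ is a p-morphism. So points related by a colour-preserving bisimulation have the same image under $h$.

\smallskip\noindent\emph{Step 3: finite layers.} Call $M\subseteq S$ \emph{upward closed} if it contains every successor in $S$ of each of its points.

\smallskip\noindent\textbf{Claim.} \emph{If $M\subseteq S$ is finite and upward closed, there is a finite $M'\subseteq S\setminus M$ such that $M\cup M'$ is upward closed and $S\setminus M\subseteq M'\cup\Diamond M'$.}

\smallskip
Let $G$ be the part of $\widetilde S$ over $S\setminus M$. By (a), $\widetilde S\setminus G$ is finite. The \emph{label} of $s\in G$ consists of its colour and its set of successors in $\widetilde S\setminus G$. There are finitely many labels. Let $\Lambda(s)$ be the set of labels of the successors of $s$ in $G$. By transitivity, $\Lambda$ can only decrease along $\prec$.

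Call $s\in G$ \emph{stable} if $\Lambda(s')=\Lambda(s)$ for all successors $s'\in G$ of $s$. Successors in $G$ of stable points are stable. Every point of $G$ is stable or sees a stable point: take a successor in $G$ with minimal $\Lambda$, if there is one.

Relate two stable points if they have the same label and the same $\Lambda$. Together with the identity, this is a colour-preserving bisimulation on $Y\times_BE$. Indeed, two related points have the same successors outside $G$, by (b) and the definition of labels. A successor in $G$ of one of them is matched by a successor of the other with the same label, and both are stable with the same $\Lambda$.

So $h$ takes finitely many values on stable points. Since $h(y,e')$ determines $y$, the set $M'$ of first coordinates of stable points is finite. It has the required properties by (a), which proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.} Apply the claim to $\emptyset$ to obtain $M_1$, and then to $M_1$ to obtain $M_2$. As $M_1$ is upward closed and disjoint from $M_2$,
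\[
S\setminus M_1=S\cap(M_2\cup\Diamond M_2).
\]
This set is closed in $S$. So the finite set $M_1$ consists of isolated points of $S$. It is non-empty and upward closed, and $\nu$ is a p-morphism, so it meets every fibre over $\Gamma$. Each of these fibres is thus connected and has an isolated point. Hence it is a singleton.
\end{proof}

\begin{theorem}\label{thm:cube}
Every product-closed extension of $\lo{K4}$ has the LCoSP. Consequently, $\lo{GL}$, $\lo{Grz}$ and all fifteen logics of the modal cube have the LCoSP.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{lem:nat} and Propositions \ref{prop:criterion} and \ref{prop:k4}. It covers $\lo{K4}$, $\lo{KD4}$ and $\lo{S4}$. The other logics are covered by Theorem \ref{thm:modal}.
\end{proof}

\subsection{Locally finite frames}

The result of \cite{ADB26} on the infinitary logic $\lo{S5}^\infty$ extends in the same way. Let $L\mathsf{Fr}_{l.f}$ be the category of Kripke frames for $L$ in which every point generates a finite subframe, with p-morphisms. It is dual to the category of profinite $L$-algebras, and it has finite limits \cite{DBG24}.

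\begin{theorem}
If $L$ is $\lo{GL}$, $\lo{Grz}$ or a logic of the modal cube, then $L\mathsf{Fr}_{l.f}$ is almost Barr-exact.
\end{theorem}
\begin{proof}
In each case $L\mathsf{Fr}_{l.f}$ is closed under componentwise fibre products. For $\lo{GL}$ and $\lo{Grz}$, its objects are the locally finite strict partial orders and the locally finite partial orders, respectively. So the proofs of Lemmas \ref{lem:nat}, \ref{lem:approx} and \ref{lem:h}, and of the first part of Lemma \ref{lem:reg}, apply with the topology omitted. In particular the category is regular. For any descent datum, $X/{\approx}$ is a p-morphic image of $X$, hence an object of $L\mathsf{Fr}_{l.f}$. By Lemma \ref{lem:h}, $R$ is the kernel pair of $X\to X/{\approx}$. Apply Theorem \ref{thm:jst}.
\end{proof}

Two questions remain open. Proposition \ref{prop:k4} uses finite presentability, and we do not know whether every embedding of $\lo{K4}$-algebras or of $\lo{S4}$-algebras is an effective codescent morphism. Also, Theorem \ref{thm:class} does not determine which superintuitionistic logics without interpolation have the LCoSP.

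\end{document}
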